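\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fS}{\mathfrak{S}}

\title{Gaussian primes and missing digits: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pratt proved an asymptotic formula for the number of primes $p=m^2+\ell^2$ in which the decimal expansion of $\ell$ avoids up to three given digits. We give a short proof of his theorem. The same proof allows five missing digits.

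We apply the circle method to the variable $\ell$, and bound the minor arcs by two applications of an elementary large sieve inequality.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec: intro}

It has been known since Fermat and Euler that each prime $p\equiv 1\pmod 4$ has the form $m^2+\ell^2$. The question of how severely $\ell$ may be restricted leads to some of the few thin sequences in which primes can be found. Fouvry and Iwaniec \cite{foiw} showed that $\ell$ may be taken to be prime, Friedlander and Iwaniec \cite{friw} that it may be a square, and Heath-Brown and Li \cite{hbli} that it may be the square of a prime. After Maynard's work \cite{may} on primes with a missing digit, Pratt \cite{pratt} imposed a condition on the digits of $\ell$.

To state the result, fix a set $\mathcal{B}\subset\{0,1,\ldots,9\}$ with $1\le|\mathcal{B}|\le 5$. Let $\cD$ be the set of remaining digits, and $\cD'$ the set of elements of $\cD$ coprime to $10$. Let $\cA$ consist of the positive integers all of whose decimal digits lie in $\cD$. We put
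\[
\sigma=\frac{\log|\cD|}{\log 10}\ge\frac{\log 5}{\log 10}>0.698,
\]
so that
\begin{equation}\label{eq: size}
\#\{\ell\in\cA\cup\{0\}:\ell\le y\}\asymp y^{\sigma},\qquad y\ge1.
\end{equation}
Write $\chi$ for the nonprincipal character modulo $4$, and set
\[
C=\prod_p\left(1-\frac{\chi(p)}{(p-1)(p-\chi(p))}\right),\qquad \kappa=\frac{10}{\varphi(10)}\,\frac{|\cD'|}{|\cD|}.
\]

\begin{theorem}\label{thm: main}
Fix $A>0$ and let $x$ be large. Suppose that
\[
(\log\log x)^4\le\log P\le\frac{\sqrt{\log x}}{\log\log x},
\]
and let $\Pi=\prod_{p\le P}p$. Then, with $\gamma$ denoting Euler's constant,
\[
\mathop{\sum\sum}_{\substack{m^2+\ell^2\le x\\(\ell,\Pi)=1}}\mathbf{1}_\cA(\ell)\Lambda(m^2+\ell^2)
=\frac{4C\kappa}{\pi}\frac{e^{-\gamma}}{\log P}\mathop{\sum\sum}_{m^2+\ell^2\le x}\mathbf{1}_\cA(\ell)+O_A\left(\frac{x^{\frac12+\frac\sigma2}}{(\log x)^{A}}\right).
\]
\end{theorem}

\begin{rmk}
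The cases $|\mathcal{B}|=1$ and $|\mathcal{B}|\le3$ are Theorems 1.1 and 1.2 of \cite{pratt}. (There $\cA$ may contain $0$, which changes the formula by $O(x^{1/2})$.) As in that paper, the implied constant is ineffective.
\end{rmk}

In \cite{pratt} the Type I sums are handled by the level of distribution theorem of Fouvry and Iwaniec. The Type II sums lead to a count of pairs of elements of $\cA$ subject to a congruence with a large modulus. This count is evaluated asymptotically by means of $L^1$ bounds for the Fourier transform of $\cA$, which rest on machine computation, and cancellation from the M\"obius function is then found in the resulting main term.

Our proof needs none of these steps. We begin by separating the primes from the digits, writing the sum as an integral $\int_0^1F(\theta)S(\theta)\,d\theta$, where $F$ is an exponential sum over $\cA$ and $S$ is essentially an exponential sum over the real parts of Gaussian primes. The main term comes from the major arcs. Elsewhere we require only upper bounds in mean square, one for $S$ and one for $F$. The bilinear part of $S$ and the sum $F$ are estimated by the same large sieve inequality, whose proof takes a few lines. Apart from standard divisor bounds, we quote only the Siegel--Walfisz theorem for $\Z[i]$, the fundamental lemma of the sieve, and Mertens' formula.

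The bound for $F$ uses no cancellation, so we may attach arbitrary weights to $\cA$. In particular, the condition $(\ell,\Pi)=1$ plays no role in the main argument. We deduce Theorem \ref{thm: main} from the following statement.

\begin{theorem}\label{thm: weights}
Fix $A>0$ and let $x$ be large. Uniformly for $\lambda:\Z\to\mathbb{C}$ with $|\lambda|\le\mathbf{1}_\cA$, we have
\[
\mathop{\sum\sum}_{m^2+\ell^2\le x}\lambda(\ell)\Lambda(m^2+\ell^2)=\frac4\pi\mathop{\sum\sum}_{m^2+\ell^2\le x}\lambda(\ell)\fS(\ell)+O_A\left(\frac{x^{\frac12+\frac\sigma2}}{(\log x)^{A}}\right),
\]
where
\[
\fS(\ell)=C\prod_{p\mid\ell}\frac{p-1}{p-1-\chi(p)}.
\]
\end{theorem}

\begin{rmk}
We have $(\log x)^{-1}\ll\fS(\ell)\ll\log x$ for $1\le\ell\le x$. Taking $\lambda=\mathbf{1}_\cA$, we find infinitely many primes $m^2+\ell^2$ with $\ell$ missing any five given digits.
\end{rmk}

After \cite{pratt}, the closest earlier work is that of Merikoski \cite{mer}, who showed that the large sieve can replace special properties of the set in the Type II sums. He proves a formula like that of Theorem \ref{thm: weights} for general weights of total mass at least $x^{2/5+\epsilon}$, supported on $[\eta x^{1/2},(1-\eta)x^{1/2}]$ and not concentrated on the multiples of a large integer. This density corresponds to $\sigma>4/5$, that is, to at most three missing digits. His proof combines large sieves for multiplicative characters and for roots of quadratic congruences with zero-density estimates and an approximation to the M\"obius function by exceptional characters.

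Several of our ingredients are borrowed. Factoring the bilinear form over $\Z[i]$, and the appearance of the determinant $\Delta$, go back to \cite{foiw,friw}; the count of Gaussian integers with a given determinant is as in \cite{pratt}. Cutting a decimal expansion into blocks to study the major arcs comes from Maynard's hybrid estimates \cite{may}, of which Lemma \ref{lem: digits} is a crude $L^2$ analogue. Mean square bounds on minor arcs are familiar from work on prime pairs, for example \cite{mrt}.

We write $e(t)=e^{2\pi it}$, and $\|t\|$ for the distance from $t$ to the nearest integer. The variable $m$ runs over $\Z$, the variables $n,w,z$ over nonzero Gaussian integers, and $\varpi$ over Gaussian primes. The \emph{content} of $z$ is $\gcd(\Re z,\Im z)$, and $z$ is \emph{primitive} if its content is $1$. The letter $\epsilon$ stands for an arbitrarily small positive number, and implied constants may depend on $A$ and $\epsilon$.

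\section{Initial reductions and outline}\label{sec: outline}

We start on the proof of Theorem \ref{thm: weights}. Put
\[
X=x^{1/2},\qquad L=(\log x)^{2A+2}.
\]
The exponent in an expression $L^{O(1)}$ is always absolute.

Let $f:\R\to[0,1]$ be smooth, supported in $[1/L,1]$, equal to $1$ on $[2/L,1-1/L]$, and such that $f^{(j)}\ll_jL^j$. Define
\[
\omega(\xi)=f(|\xi|/X)\quad(\xi\in\mathbb{C}),\qquad J(u)=\int_\R\omega(u+iv)\,dv.
\]
The partial derivatives of $\omega$ of order $j$ are $O_j((L/X)^j)$. On any vertical line, $\omega$ agrees with the indicator function of the disc $|\xi|\le X$ outside at most three intervals of total length $O(XL^{-1/2})$. By \eqref{eq: size} and the bound $\fS(\ell)\ll\log x$, Theorem \ref{thm: weights} will therefore follow from
\begin{equation}\label{eq: goal}
\Sigma:=\sum_n\lambda(\Re n)\omega(n)\Lambda(|n|^2)=\frac4\pi\sum_\ell\lambda(\ell)\fS(\ell)J(\ell)+O(X^{1+\sigma}/L).
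\end{equation}

Let $\Lambda_K,\mu_K,\tau_K$ be the von Mangoldt, M\"obius and divisor functions of the ideals of $\Z[i]$, viewed as functions of a generator, and put $N(n)=|n|^2$. Dirichlet convolution becomes $(a\star b)(n)=\frac14\sum_{wz=n}a(w)b(z)$, and $\Lambda_K\star1=\log N$. A subscript $\le U$ or $>U$ restricts a function to $|n|\le U$ or $|n|>U$; we drop the subscript $K$ from truncated functions. Set
\[
U=X^{2/3},\qquad V=X^{1/6},\qquad h=\mu_{\le U}\star\Lambda_{\le V}.
\]
Then $|h|\le\log N$, and $h$ is supported on $|n|\le X^{5/6}$. On the support of $\omega$, Vaughan's identity reads
\begin{equation}\label{eq: vaughan}
\Lambda_K=\mu_{\le U}\star\log N-h_{\le U}\star1-h_{>U}\star1+(\mu_{>U}\star1)\star\Lambda_{>V}.
\end{equation}
Since $X/L\le|n|\le X$ there, each of the last two terms can be written as $\sum_{wz=n}\alpha(w)\beta(z)$ with
\begin{equation}\label{eq: coeffs}
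|\alpha(w)|\le L\tau_K(w),\qquad|\beta(z)|\le L,\qquad\beta\text{ supported on }X^{1/6}/L\le|z|\le X^{1/3}.
\end{equation}
From these two terms we delete all $z$ of content greater than $X^{0.01}$. Let $\Lambda^*(n)$ be what remains of the right side of \eqref{eq: vaughan}, and define
\[
S(\theta)=\sum_n\omega(n)\Lambda^*(n)e(\theta\Re n),\qquad F(\theta)=\sum_{\ell\le X}\lambda(\ell)e(-\ell\theta).
\]

The deletion costs little. It affects $n=\ell+im$ only if $(\ell,m)>X^{0.01}$, and then by $O(X^\epsilon)$. For each $\ell\ne0$ there are $O(\tau(\ell)X^{0.99})$ such $m$ with $|m|\le X$, and for $\ell=0$ there are $O(X)$. Moreover, the functions $\Lambda(|n|^2)$, $\Lambda_K(n)$ and $\mathbf{1}_{n\text{ prime}}\log|n|^2$ agree unless $|n|^2$ is a proper prime power, which happens for $O(X^{1+\epsilon})$ values of $n$ with $|n|\le X$. Hence
\begin{align}
\Sigma&=\int_0^1F(\theta)S(\theta)\,d\theta+O(X^{\sigma+0.99+\epsilon}),\label{eq: circle}\\
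S(\theta)&=\sum_\varpi\omega(\varpi)(\log|\varpi|^2)e(\theta\Re\varpi)+O(X^{1.99+\epsilon}).\label{eq: S primes}
\end{align}
By construction, $S$ is the sum of two Type I sums
\begin{equation}\label{eq: type I}
S_{\mathrm{I}}(\theta)=\sum_{|z|\le U}b(z)\sum_w\omega(wz)(\log|w|^2)^je(\theta\Re wz),\qquad|b(z)|\le L,\quad j\in\{0,1\},
\end{equation}
and two Type II sums
\begin{equation}\label{eq: type II}
S_{\mathrm{II}}(\theta)=\mathop{\sum\sum}_{w,z}\alpha(w)\beta(z)\omega(wz)e(\theta\Re wz),
\end{equation}
in which \eqref{eq: coeffs} holds and $z$ has content at most $X^{0.01}$.

For $Q\ge1$ we define the major arcs
\[
\fM(Q)=\{\theta\in\R/\Z:\|q\theta\|\le Q/X\text{ for some integer }1\le q\le Q\},
\]
and let $\fm(Q)$ be the complement. Thus $\fM(Q)$ is the union of the arcs $|\theta-a/q|\le Q/(qX)$ with $q\le Q$ and $(a,q)=1$, and it has measure at most $2Q^2/X$. Our main estimate does not involve digits.

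\begin{proposition}\label{prop: minor}
For $1\le Q\le X^{0.31}$ we have
\[
\int_{\fm(Q)}|S(\theta)|^2\,d\theta\ll L^{O(1)}\frac{X^3}{Q}.
\]
\end{proposition}

We prove this bound for $S_{\mathrm{I}}$ in section \ref{sec: type I}. In section \ref{sec: main term} we evaluate the contribution of the major arcs to \eqref{eq: circle}, and in section \ref{sec: fund} we show that Theorem \ref{thm: weights} implies Theorem \ref{thm: main}. Section \ref{sec: bilinear} treats $S_{\mathrm{II}}$ and completes the proof of Proposition \ref{prop: minor}. In section \ref{sec: endgame} we bound $F$ and obtain \eqref{eq: goal}.

\section{The Type I sums}\label{sec: type I}

The minor arc condition enters only through the following form of Vinogradov's counting lemma.

\begin{lemma}\label{lem: count}
Let $\theta\in\fm(Q)$ and $R>0$. The number of nonzero integers $r$ with $|r|\le R$ and $\|r\theta\|\le R/X$ is $O(R/Q+R^2/X)$.
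\end{lemma}

\begin{proof}
If $R\le Q$ there are none, so suppose $R>Q$. Dirichlet's theorem gives coprime $a,q$ with $q\le X/Q$ and $|q\theta-a|\le Q/X\le1/q$, and $q>Q$ because $\theta\in\fm(Q)$. As $r$ runs over an interval of length $q/2$, the points $r\theta$ are $1/(2q)$-separated modulo $1$. The count is therefore
\[
\ll\left(\frac Rq+1\right)\left(\frac{qR}{X}+1\right)\ll\frac RQ+\frac{R^2}{X}.\qedhere
\]
\end{proof}

Let $\theta\in\fm(Q)$, with any $Q\ge1$. For $z=r+is$ in \eqref{eq: type I}, put
\[
W=X/|z|,\qquad\delta=\max(\|r\theta\|,\|s\theta\|),\qquad R(z)=|z|+X\delta.
\]
If $w=u+iv$, the phase in \eqref{eq: type I} is $e(r\theta u-s\theta v)$. The weight attached to $w$ is supported on $|w|\le W$, is bounded by $L$, and has fourth derivatives $O(L^5W^{-4})$. Estimating trivially, or summing by parts four times in $u$ or in $v$, we find that the sum over $w$ is
\[
\ll\frac{L^5W^2}{(1+W\delta)^4}=\frac{L^5X^2|z|^2}{R(z)^4}.
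\]
If $k$ is the count in Lemma \ref{lem: count}, then at most $(k+1)^2-1\le3k^2$ nonzero $z$ satisfy $R(z)\le R$. So the $z$ with $R/2<R(z)\le R$ contribute
\[
\ll\frac{L^6X^2\min(R,U)^2}{R^4}\left(\frac{R^2}{Q^2}+\frac{R^4}{X^2}\right)\le L^6\left(\frac{X^2}{Q^2}+U^2\right)
\]
to $S_{\mathrm{I}}(\theta)$. Since $1\le R(z)\le X$, a sum over dyadic $R$ gives
\[
S_{\mathrm{I}}(\theta)\ll L^7\left(X^2/Q^2+X^{4/3}\right),\qquad\theta\in\fm(Q).
\]

Now partition $\fm(Q)$ into the sets $\fM(2Q')\cap\fm(Q')$ with $Q'=Q,2Q,4Q,\ldots$. Each has measure $O(Q'^2/X)$, and on it the last bound holds with $Q'$ in place of $Q$. For $Q\le X^{0.31}$ we conclude that
\begin{equation}\label{eq: type I bound}
\int_{\fm(Q)}|S_{\mathrm{I}}(\theta)|^2\,d\theta\ll L^{14}\left(\frac{X^3}{Q^2}+X^{8/3}\right)\ll L^{14}\frac{X^3}{Q}.
\end{equation}

\section{The main term}\label{sec: main term}

Let $Q_0=L^B$, where $B\ge6$ is an absolute constant to be chosen in section \ref{sec: endgame}. In this section we prove
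\begin{equation}\label{eq: major}
\int_{\fM(Q_0)}F(\theta)S(\theta)\,d\theta=\frac4\pi\sum_\ell\lambda(\ell)\fS(\ell)J(\ell)+O(X^{1+\sigma}/L).
\end{equation}
We use the Siegel--Walfisz theorem for $\Z[i]$, a special case of Mitsui's prime number theorem \cite{mit}; see \cite[\S1.2]{kai} for a formulation covering all open convex sets. Write $\varphi_K(q)$ for the order of $(\Z[i]/q\Z[i])^\times$.

\begin{lemma}\label{lem: SW}
Fix $A'>0$. Let $q\le(\log X)^{A'}$ be a positive integer, let $b\in(\Z[i]/q\Z[i])^\times$, and let $\mathcal{R}\subset[-X,X]^2$ be an open rectangle. Then
\[
\sum_{\substack{\varpi\in\mathcal{R}\\\varpi\equiv b\ (q)}}\log|\varpi|^2=\frac4\pi\,\frac{\operatorname{area}(\mathcal{R})}{\varphi_K(q)}+O_{A'}\left(\frac{X^2}{(\log X)^{A'}}\right),
\]
with an ineffective implied constant.
\end{lemma}

Let $q\le Q_0$, $(a,q)=1$ and $|\eta|\le Q_0/X$. We split \eqref{eq: S primes} into residue classes modulo $q$. The mixed second derivative of $\omega(u+iv)e(\eta u)$ is $O(Q_0^2/X^2)$, so partial summation in $u$ and $v$ and Lemma \ref{lem: SW}, with $A'$ large, give
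\begin{equation}\label{eq: S major}
S\left(\frac aq+\eta\right)=\frac4\pi\rho(q)I(\eta)+O(X^2Q_0^{-3}),
\end{equation}
where
\[
\rho(q)=\frac1{\varphi_K(q)}\sum_{b\in(\Z[i]/q\Z[i])^\times}e\left(\frac{a\Re b}{q}\right),\qquad I(\eta)=\int_\R J(u)e(\eta u)\,du.
\]
The character $b\mapsto e(a\Re b/q)$ is trivial on an ideal $(d)$ only if $q\mid d$. By M\"obius inversion, the sum over $b$ thus equals $\mu_K(q)=\mu^2(q)\chi(q)$. Hence $\rho$ is multiplicative and supported on squarefree integers, with
\[
\rho(p)=\frac{\chi(p)}{(p-1)(p-\chi(p))},\qquad\rho(q)\ll q^{-2+\epsilon}.
\]
If $c_q(\ell)$ denotes Ramanujan's sum, a comparison of Euler factors shows that
\begin{equation}\label{eq: singular}
\sum_{q\ge1}\rho(q)c_q(\ell)=\prod_{p\nmid\ell}(1-\rho(p))\prod_{p\mid\ell}(1+(p-1)\rho(p))=\fS(\ell).
\end{equation}

The arcs forming $\fM(Q_0)$ are disjoint, and $F\ll X^\sigma$. By \eqref{eq: S major}, the left side of \eqref{eq: major} is
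\[
\frac4\pi\sum_{\ell\le X}\lambda(\ell)\sum_{q\le Q_0}\rho(q)c_q(\ell)\int_{|\eta|\le Q_0/(qX)}I(\eta)e(-\eta\ell)\,d\eta+O(X^{1+\sigma}/Q_0).
\]
Two integrations by parts give $I(\eta)\ll L^2\eta^{-2}$, so by Fourier inversion the integral is $J(\ell)+O(L^2Xq/Q_0)$. We complete the sum over $q$ by \eqref{eq: singular}, using $J(\ell)\ll X$ and $|c_q(\ell)|\le(q,\ell)$. This produces the main term of \eqref{eq: major}, with a further error
\begin{equation}\label{eq: major error}
\ll L^2X\sum_{q\ge1}q^{-2+\epsilon}\min\left(1,\frac q{Q_0}\right)\sum_{\ell\in\cA,\ \ell\le X}(q,\ell).
\end{equation}
If $10^j\le d<10^{j+1}$, a multiple of $d$ is determined by the digits preceding its last $j$. So $\cA\cap[1,X]$ contains $O((X/d)^\sigma)$ multiples of $d$, and the inner sum in \eqref{eq: major error} is $\ll\sum_{d\mid q}d(X/d)^\sigma\ll X^\sigma q^{1/3}$. Bounding the minimum by $(q/Q_0)^{1/2}$, we see that \eqref{eq: major error} is $O(L^2X^{1+\sigma}Q_0^{-1/2})$. This proves \eqref{eq: major}.

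\section{The main term: sifting the digits}\label{sec: fund}

Here we deduce Theorem \ref{thm: main} from Theorem \ref{thm: weights}, applied with $\lambda(\ell)=\mathbf{1}_\cA(\ell)\mathbf{1}_{(\ell,\Pi)=1}$. For $\ell\le X$ coprime to $\Pi$ we have $\fS(\ell)=C+O(P^{-1}\log x)$, and $P$ exceeds every fixed power of $\log x$. It is therefore enough to prove the following lemma, take $y=\sqrt{x-m^2}$, and sum over $|m|\le X$.

\begin{lemma}\label{lem: sift}
Uniformly for $0\le y\le X$, we have
\[
\sum_{\substack{\ell\le y\\(\ell,\Pi)=1}}\mathbf{1}_\cA(\ell)=\kappa\frac{e^{-\gamma}}{\log P}\sum_{\ell\le y}\mathbf{1}_\cA(\ell)+O\left(\frac{X^\sigma}{(\log x)^{A}}\right).
\]
\end{lemma}

\begin{proof}
Choose $k$ with $10^k\asymp X^{1/2}$. Apart from $O(X^{1/2})$ elements, $\cA\cap[1,y]$ is a disjoint union of blocks
\[
\Big\{10^kt+\sum_{0\le j<k}10^jb_j:\ b_j\in\cD\Big\},\qquad t\in\cA.
\]
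Fix a block, and let $\cE$ be the set of its elements coprime to $10$. These are the elements with $b_0\in\cD'$, and they form a proportion $|\cD'|/|\cD|$ of the block.

We first count multiples of $d$ in $\cE$, where $(d,10)=1$, by a standard argument (compare \cite{ems,may}). If $d\nmid a$, then
\[
\Big|\sum_{\ell\in\cE}e(a\ell/d)\Big|\le|\cE|\prod_{1\le j<k}\Big|\frac1{|\cD|}\sum_{b\in\cD}e(10^jab/d)\Big|.
\]
As $|\cD|\ge5$, two elements of $\cD$ differ by some $s\in\{1,2\}$. Put $\delta_j=\|10^jsa/d\|$. If $\delta_j>1/20$, the $j$th factor is at most an absolute constant less than $1$. Otherwise $\delta_{j+1}=10\delta_j$. Since $\delta_j\ge1/d$ for all $j$, the first case occurs at least once in every $O(\log d)$ consecutive values of $j$. The product is therefore $\ll\exp(-c\log x/\log d)$ for an absolute $c>0$. With $D=\exp(\sqrt{(c/2)\log x})$, orthogonality gives
\[
r_d:=\#\{\ell\in\cE:d\mid\ell\}-|\cE|/d\ll|\cE|D^{-2},\qquad d\le D,\quad(d,10)=1.
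\]

The fundamental lemma of the sieve \cite[Theorem 18.11]{kou} states that, for $u\ge1$,
\[
\#\{\ell\in\cE:(\ell,\Pi/10)=1\}=\big(1+O(u^{-u/2})\big)|\cE|\prod_{p\mid\Pi/10}\left(1-\frac1p\right)+O\Big(\sum_{\substack{d\mid\Pi/10\\d\le P^u}}|r_d|\Big).
\]
We take $P^u=D$. The upper bound on $P$ gives $u\gg\log\log x$, so both errors are $O(|\cE|(\log x)^{-A})$. By Mertens' formula with the classical error term, the product is
\[
\frac{10}{\varphi(10)}\frac{e^{-\gamma}}{\log P}+O\big(\exp(-c'\sqrt{\log P})\big)
\]
for an absolute $c'>0$, and this error is $O((\log x)^{-A})$ by the lower bound on $P$. Summing over the blocks proves the lemma.
\end{proof}

\section{The bilinear form}\label{sec: bilinear}

We need the large sieve for a measure on the two-dimensional torus. The proof is the averaging argument of Davenport and Halberstam \cite{dh}.

\begin{lemma}\label{lem: large sieve}
Let $M_1,M_2\ge1$. Let $\nu$ be a Borel measure on $(\R/\Z)^2$ which gives mass at most $H$ to every box of size $M_1^{-1}\times M_2^{-1}$. If
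\[
G(\xi)=\sum_{|u|\le M_1}\sum_{|v|\le M_2}a(u,v)e(u\xi_1+v\xi_2),
\]
then $\int|G|^2\,d\nu\ll HM_1M_2\sum_{u,v}|a(u,v)|^2$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the box $|\xi_1|\le1/(8M_1)$, $|\xi_2|\le1/(8M_2)$. Each exponential occurring in $G$ has mean value in $[1/2,1]$ on $\Omega$. Divide each coefficient of $G$ by the corresponding mean value, and call the new polynomial $\widetilde G$. Then $G(\xi)$ is the mean of $\widetilde G$ on $\xi+\Omega$, so
\[
|G(\xi)|^2\le16M_1M_2\int_{\xi+\Omega}|\widetilde G(\zeta)|^2\,d\zeta.
\]
Integrate with respect to $\nu$, interchange the integrals, and apply Parseval's identity.
\end{proof}

The next lemma is the heart of the proof. Each primitive $z$ defines a closed line $\theta\mapsto\theta z$ on the torus $\mathbb{C}/\Z[i]$. The point is that few of these lines can pass near $\theta_0z_0$ when $\theta_0$ lies on the minor arcs.

\begin{lemma}\label{lem: bilinear}
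Let $Q\ge1$ and $1\le Z\le X^{1/2}$. Let $\alpha$ be any function supported on $|w|\le X/Z$, and $\beta$ any function supported on primitive $z$ with $Z\le|z|<2Z$. Then
\[
\int_{\fm(Q)}\Big|\mathop{\sum\sum}_{w,z}\alpha(w)\beta(z)e(\theta\Re wz)\Big|^2d\theta\ll X\left(\frac1{Z^2}+\frac1Q+\frac{Z^2}X\right)\|\alpha\|_2^2\,\|\beta\|_2^2.
\]
\end{lemma}

\begin{proof}
Throughout, $z$ and $z_0$ are primitive with modulus in $[Z,2Z)$. Put $W=X/Z$, and $G(\xi)=\sum_w\alpha(w)e(\Re w\xi)$ for $\xi\in\mathbb{C}/\Z[i]$. By the Cauchy--Schwarz inequality the integral is at most
\[
\|\beta\|_2^2\sum_z\int_{\fm(Q)}|G(\theta z)|^2\,d\theta=\|\beta\|_2^2\int|G|^2\,d\nu,
\]
where $\nu(E)=\sum_z\operatorname{meas}\{\theta\in\fm(Q):\theta z\in E\}$. By Lemma \ref{lem: large sieve} with $M_1=M_2=W$, it suffices to show that every square $E$ of side $1/W$ satisfies
\begin{equation}\label{eq: square}
\nu(E)\ll\frac1X\left(1+\frac{Z^2}Q+\frac{Z^4}X\right).
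\end{equation}
We shall twice use the fact that, for primitive $z$, the integer $\Im(k\overline z)$ determines $k\in\Z[i]$ up to adding an element of $\Z z$.

Suppose that $\theta_0z_0$ and $\theta z$ both lie in $E$. Then
\begin{equation}\label{eq: near}
|\theta_0z_0-\theta z-k|\le2/W
\end{equation}
for some $k\in\Z[i]$. Multiplying by $\overline z$ and taking imaginary parts eliminates $\theta$, and leaves
\begin{equation}\label{eq: det}
|\theta_0\Delta-\Im(k\overline z)|\le4Z^2/X,\qquad\text{where }\Delta=\Im(z_0\overline z),\quad|\Delta|\le4Z^2.
\end{equation}

First take $z_0=z$. Then $\Delta=0$ and $|\Im(k\overline z)|\le4$, so $k$ lies in one of $O(1)$ cosets of $\Z z$. Dividing \eqref{eq: near} by $|z|$, we see that $\theta_0-\theta$ lies modulo $1$ in one of $O(1)$ intervals of length $4/X$, which depend only on $z$. Thus each $z$ contributes $O(1/X)$ to $\nu(E)$.

It remains to count the $z$ that contribute. If there are any, fix $z_0$ and $\theta_0\in\fm(Q)$ with $\theta_0z_0\in E$. By \eqref{eq: det} and Lemma \ref{lem: count} with $R=4Z^2$, there are $O(1+Z^2/Q+Z^4/X)$ possible values of $\Delta$. Each determines $z$ up to an element of $\Z z_0$, and so leaves $O(1)$ choices with $|z|<2Z$. This proves \eqref{eq: square}.
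\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: minor}]
In view of \eqref{eq: type I bound}, we need only treat $S_{\mathrm{II}}$. Split \eqref{eq: type II} into $O(L)$ ranges $Z\le|z|<2Z$ with $X^{1/6}/L\le Z\le X^{1/3}$. In each range we may assume $|w|\le X/Z$. Fourier inversion for the function $s\mapsto f(e^s)$ gives
\[
\omega(wz)=\int_\R\widetilde f(t)X^{-it}|w|^{it}|z|^{it}\,dt,\qquad\widetilde f(t)\ll\frac{L^3}{1+t^2}.
\]
By Minkowski's inequality we may therefore remove $\omega(wz)$ at the cost of a factor $L^{O(1)}$, absorbing $|w|^{it}$ and $|z|^{it}$ into $\alpha$ and $\beta$.

Let $T_g(\theta)$ be the part of the resulting sum in which $z$ has content $g$, where $g\le X^{0.01}$. Since $wz=(gw)(z/g)$, Lemma \ref{lem: bilinear} applies in the variables $gw$ and $z/g$, with $Z/g$ in place of $Z$. By \eqref{eq: coeffs} and the bound $\sum_{|w|\le W}\tau_K(w)^2\ll W^2(\log2W)^3$, the squared norms of the two coefficient sequences are $\ll L^5X^2/Z^2$ and $\ll L^2Z^2/g^2$. Hence
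\[
\int_{\fm(Q)}|T_g(\theta)|^2\,d\theta\ll L^{7}\frac{X^3}{g^2}\left(\frac{g^2}{Z^2}+\frac1Q+\frac{Z^2}X\right)\ll L^{7}\frac{X^3}{g^2Q},
\]
because $g^2/Z^2\le L^2X^{0.02-1/3}\ll X^{-0.31}$ and $Z^2/X\le X^{-1/3}$. We sum over $g$ by Minkowski's inequality, and note that $\sum_g1/g\ll L$.
\end{proof}

\section{Digits and endgame}\label{sec: endgame}

To make use of Proposition \ref{prop: minor}, we need the integral of $|F|^2$ over $\fM(Q)$ to grow more slowly than $Q$. This is a second application of Lemma \ref{lem: large sieve}.

\begin{lemma}\label{lem: digits}
For $1\le Q\le X^{1/3}/10$ we have
\[
\int_{\fM(Q)}|F(\theta)|^2\,d\theta\ll X^{2\sigma-1}Q^{3-3\sigma}.
\]
\end{lemma}

\begin{proof}
Let $R$ and $Y$ be powers of $10$ with $Q\le R<10Q$ and $X<Y\le10X$. We cut each $\ell\in\cA\cap[1,X]$ into its trailing, middle and leading digits:
\[
\ell=u+R^2t+(Y/R)v,\qquad0\le u<R^2,\quad0\le t<Y/R^3,\quad0\le v<R.
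\]
Each of $u,t,v$ lies in $\cA\cup\{0\}$. Grouping the terms of $F$ by their middle digits and using \eqref{eq: size}, we obtain
\[
|F(\theta)|\le\sum_t|G_t(\theta,Y\theta/R)|,
\]
where $t$ takes $O((X/R^3)^\sigma)$ values. Here $G_t$ is a polynomial as in Lemma \ref{lem: large sieve}, with $M_1=R^2$ and $M_2=R$, which has $O(R^{3\sigma})$ nonzero coefficients, each of modulus at most $1$.

Let $\nu$ be the image of Lebesgue measure on $\fM(Q)$ under $\theta\mapsto(\theta,Y\theta/R)$, and consider a box of size $R^{-2}\times R^{-1}$. Its first side meets $O(1)$ arcs of $\fM(Q)$, since these have $Q^{-2}$-separated centers and radii at most $Q/X\le Q^{-2}$. Each arc spans $O(1)$ periods of the map $\theta\mapsto Y\theta/R\pmod1$, and in each period the second side confines $\theta$ to a set of measure $1/Y$. So the box has mass $O(1/X)$. Lemma \ref{lem: large sieve} and Minkowski's inequality now give
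\[
\int_{\fM(Q)}|F(\theta)|^2\,d\theta\ll\left(\frac X{R^3}\right)^{2\sigma}\frac{R^3}{X}\,R^{3\sigma}\ll X^{2\sigma-1}Q^{3-3\sigma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm: main} and \ref{thm: weights}]
Put $Q_1=X^{0.31}$. The set $\fm(Q_0)$ is covered by $\fm(Q_1)$ and the sets $\fM(2Q)\cap\fm(Q)$ with $Q=2^jQ_0\le Q_1$, $j\ge0$. Recall that $\sigma>0.698$. By the Cauchy--Schwarz inequality, Lemma \ref{lem: digits} and Proposition \ref{prop: minor},
\[
\int_{\fM(2Q)\cap\fm(Q)}|FS|\ll L^{O(1)}\big(X^{2\sigma-1}Q^{3-3\sigma}\big)^{1/2}\big(X^3/Q\big)^{1/2}\ll L^{O(1)}X^{1+\sigma}Q^{-1/25}.
\]
On $\fm(Q_1)$ we use Parseval's identity in place of Lemma \ref{lem: digits}, which gives
\[
\int_{\fm(Q_1)}|FS|\ll L^{O(1)}X^{\sigma/2}\big(X^{2.69}\big)^{1/2}\ll L^{O(1)}X^{1+\sigma-1/250}.
\]
Altogether,
\[
\int_{\fm(Q_0)}|FS|\ll L^{O(1)}X^{1+\sigma}\big(L^{-B/25}+X^{-1/250}\big),
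\]
where the exponent $O(1)$ does not depend on $B$. For a sufficiently large $B$ this is $O(X^{1+\sigma}/L)$. With \eqref{eq: circle} and \eqref{eq: major} we obtain \eqref{eq: goal}, and so Theorem \ref{thm: weights}. Theorem \ref{thm: main} follows by section \ref{sec: fund}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{dh} H. Davenport and H. Halberstam, \emph{The values of a trigonometrical polynomial at well spaced points}, Mathematika \textbf{13} (1966), 91--96.

\bibitem{ems} P. Erd\H{o}s, C. Mauduit and A. S\'ark\"ozy, \emph{On arithmetic properties of integers with missing digits. I. Distribution in residue classes}, J. Number Theory \textbf{70} (1998), 99--120.

\bibitem{foiw} \'E. Fouvry and H. Iwaniec, \emph{Gaussian primes}, Acta Arith. \textbf{79} (1997), 249--287.

\bibitem{friw} J. Friedlander and H. Iwaniec, \emph{The polynomial $X^2+Y^4$ captures its primes}, Ann. of Math. (2) \textbf{148} (1998), 945--1040.

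\bibitem{hbli} D. R. Heath-Brown and X. Li, \emph{Prime values of $a^2+p^4$}, Invent. Math. \textbf{208} (2017), 441--499.

\bibitem{kai} W. Kai, \emph{Notes on Mitsui's Prime Number Theorem with Siegel zeros}, arXiv:2209.11816.

\bibitem{kou} D. Koukoulopoulos, \emph{The distribution of prime numbers}, Graduate Studies in Mathematics 203, American Mathematical Society, 2019.

\bibitem{mrt} K. Matom\"aki, M. Radziwi\l\l{} and T. Tao, \emph{Correlations of the von Mangoldt and higher divisor functions I. Long shift ranges}, Proc. London Math. Soc. (3) \textbf{118} (2019), 284--350.

\bibitem{may} J. Maynard, \emph{Primes with restricted digits}, Invent. Math. \textbf{217} (2019), 127--218.

\bibitem{mer} J. Merikoski, \emph{On Gaussian primes in sparse sets}, Compos. Math. \textbf{161} (2025), 181--243.

\bibitem{mit} T. Mitsui, \emph{Generalized prime number theorem}, Japan. J. Math. \textbf{26} (1956), 1--42.

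\bibitem{pratt} K. Pratt, \emph{Primes from sums of two squares and missing digits}, Proc. London Math. Soc. (3) \textbf{120} (2020), 770--830; arXiv:1806.02699.

\end{thebibliography}

\end{document}
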